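\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Empty}[Theorem]{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\calK}{\mathscr{K}}
\newcommand{\calL}{\mathscr{L}}
\newcommand{\symdif}{\mathbin{\triangle}}
\DeclareMathOperator{\rmdiv}{div}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title[Chargeability of fractional Brownian sheets]{An elementary proof of the chargeability threshold for fractional Brownian sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Bouafia and De Pauw proved that the rectangular increments of the
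  fractional Brownian sheet on $[0,1]^d$ are almost surely the fluxes
  of a continuous vector field if
  \[
  H_1 + \cdots + H_d > d-1,
  \]
  and that otherwise they almost surely fail to extend even to a
  charge. We give a short proof of both statements, including the
  H\"older exponents and the critical case. The vector field is an
  explicit series indexed by dyadic cubes. The only probabilistic input
  is the law of the increment over a single cube: a large positive
  moment gives the first statement and a negative moment gives the second.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

It helps to look first at the case of one parameter. Let $f$ be a
continuous function on $[0,1]$ with $f(0)=0$, for instance a Brownian
path. The increment $f(b)-f(a)$ is the flux of $f$ out of $[a,b]$, and
L\'evy's polygonal approximation recovers $f$ from these fluxes. One
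spreads the increment over each dyadic interval of length $2^{-n}$
evenly on that interval, takes a primitive, and lets $n \to \infty$.
From one generation to the next, mass only moves inside each dyadic
interval, and the $n$-th correction is bounded by the largest increment
of generation $n$. We shall do the same in dimension $d$, where the
moving mass has to flow through a cross-section of area about
$2^{-n(d-1)}$.

Let then $d \geq 2$. A continuous function $f$ on $[0,1]^d$ has an
increment $\Delta_f(R)$ over each rectangle $R$. It is called
\emph{chargeable} if $\Delta_f$ extends to a charge, that is, an
additive and suitably continuous function of sets of finite perimeter.
It is called \emph{strongly chargeable} if $\Delta_f$ is the flux of a
continuous vector field; see Section~\ref{sec:prelim} for the
definitions. Let $W^H$ be the fractional Brownian sheet of Hurst
parameter $H \in (0,1)^d$, and let $\bar H = (H_1+\cdots+H_d)/d$. The
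main result of Bouafia and De Pauw
\cite[Theorems~10.3 and~10.6]{BouaDePa}, which we prove again here, is
the following dichotomy.
\begin{itemize}
\item If $\bar H > \frac{d-1}{d}$, then almost surely $W^H$ is strongly
  chargeable, and its charge is $\gamma$-H\"older for every
  $0 < \gamma < \bar H$ (Theorem~\ref{thm:pos}).
\item If $\bar H \leq \frac{d-1}{d}$, then almost surely $W^H$ is not
  chargeable (Theorem~\ref{thm:neg}). This covers the standard Brownian
  sheet.
\end{itemize}

In \cite{BouaDePa}, the first statement is deduced from the existence of
a Faber--Schauder basis in a predual of $BV$. That argument calls on the
compactness, trace and Sobolev--Poincar\'e theorems for $BV$ functions
and on the weak basis theorem, and the vector field comes from the
closed range theorem. Bouafia notes in the introduction of
\cite{BouaYoung} that he has no way of passing from H\"older bounds to
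strong charges without this basis. The second statement is proved in
\cite{BouaDePa} by estimating covariances across generations, and then
applying the Kochen--Stone lemma, Fubini's theorem and a covering
argument. We know of no other proof of the dichotomy. We refer to
\cite{BouaSurvey} for a recent survey, and to \cite{Jaff} for an approach
to related integrals through smooth wavelets and Besov duality.

The present proof uses none of these tools. It rests on two
deterministic implications:
\begin{align*}
  \sum_n 2^{n(d-1)} \max_{K \in \calK_n} |\Delta_f(K)| < \infty
  \quad &\Longrightarrow \quad f \text{ is strongly chargeable}, \\
  f \text{ is chargeable}
  \quad &\Longrightarrow \quad \sum_{K \in \calL_n} |\Delta_f(K)| \to 0.
\end{align*}
Here $\calK_n$ is the set of dyadic cubes of side $2^{-n}$, and
$\calL_n$ is one layer of $2^{n(d-1)}$ such cubes. For $f = W^H$, each
increment is $2^{-nd\bar H}$ times a standard normal variable $Z$, so
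both lines compare $d \bar H$ with $d-1$. To reach almost sure
conclusions we only need that $\bbE|Z|^q < \infty$, for large $q$ in
the first case and for $q = -1/2$ in the second. Correlations between
different increments play no role.

Several ingredients come from elsewhere. The first implication restates
\cite[Corollary~6.5(B)]{BouaDePa} in terms of increments instead of Haar
coefficients. We prove it by sending mass from each dyadic cube to its
children, a familiar device in branched transport; see Xia \cite{Xia}
and, for a diffuse version, Monteil \cite{Mont}. The field that performs
one such move is the one from the usual proof of the Poincar\'e lemma
with compact supports, cf.\ \cite[\S4]{BottTu}. The positive moment is
used as in Kolmogorov's continuity theorem and in
\cite[Theorem~9.1]{BouaDePa}. The idea of testing chargeability on cubes
that rest on a face, selected according to their increments, is also
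taken from \cite{BouaDePa}; compare \cite[Theorem~1.4.5]{AdleTayl}. What
we add is the direct construction of the field, and the observation
that, if the cubes are selected within one generation, convexity and
Fatou's lemma already give probability one.

\section{Notations}

We fix $d \geq 2$ and write $Q = [0,1]^d$. The Lebesgue measure of a set
$B$ is $|B|$, its indicator function is $\ind_B$, and $\symdif$ stands
for symmetric difference. Two sets are \emph{almost disjoint} if their
intersection is Lebesgue null. We write $\|\cdot\|_\infty$ for the
supremum norm on $Q$, and \emph{smooth} means of class $C^\infty$ on the
whole space.

For $n \geq 0$, the set $\calK_n$ consists of the $2^{nd}$ \emph{dyadic
  cubes} $2^{-n}(k+Q)$ with $k \in \{0,\dots,2^n-1\}^d$. If $n \geq 1$,
the \emph{parent} $\hat K$ of $K \in \calK_n$ is the member of
$\calK_{n-1}$ containing $K$. The \emph{bottom layer} $\calL_n$ consists
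of the $2^{n(d-1)}$ cubes of $\calK_n$ that meet the face $\{x_d = 0\}$.

\section{Preliminaries on $BV$ sets, charges, and fluxes}
\label{sec:prelim}

\begin{Empty}[$BV$ sets and charges]
  A measurable set $B \subset Q$ is a \emph{$BV$ set} if the
  distributional gradient $D\ind_B$, taken in $\R^d$, is a finite vector
  measure. This measure is carried by $Q$, and its total variation
  $\|B\|$ is the \emph{perimeter} of $B$. The perimeter is subadditive
  on almost disjoint unions, since the indicator functions add up. For a
  rectangle it is the area of the boundary.

  A \emph{charge} is a real-valued function $\mu$ of $BV$ sets such that
  \begin{enumerate}
  \item[(A)] $\mu(B \cup B') = \mu(B) + \mu(B')$ if $B$ and $B'$ are
    almost disjoint;
  \item[(B)] $\mu(B_n) \to \mu(B)$ if $|B_n \symdif B| \to 0$ and
    $\sup_n \|B_n\| < \infty$.
  \end{enumerate}
  It is \emph{$\gamma$-H\"older} if $|\mu(K)|/|K|^\gamma$ is bounded
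  over all dyadic cubes $K$.
\end{Empty}

\begin{Empty}[Fluxes]
  \label{e:flux}
  The \emph{flux} of a continuous field $v \colon Q \to \R^d$ out of a
  $BV$ set $B$ is
  \[
  \Phi_v(B) = - \int v \cdot dD\ind_B .
  \]
  For a rectangle this is the usual boundary integral. By the
  definitions of $\|B\|$ and of the distributional gradient,
  \begin{equation}
    \label{eq:flux}
    |\Phi_v(B)| \leq \|v\|_\infty \|B\|, \qquad \text{and} \qquad
    \Phi_v(B) = \int_B \rmdiv v \quad \text{if $v$ is smooth}.
  \end{equation}
  Every flux is a charge. For smooth $v$, this is clear from the second
  formula. In general $v$ is the uniform limit on $Q$ of smooth fields
  $v_n$. By the first formula, $\Phi_{v_n} \to \Phi_v$ uniformly on every
  family of sets of bounded perimeter, so (A) and (B) pass to the limit.
  The charges $\Phi_v$ are called \emph{strong}.\footnote{In
  \cite{BouaDePa}, strong charges are first introduced as the maps
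  $B \mapsto \alpha(\ind_B)$, where $\alpha$ is a limit in $BV(Q)^*$ of
  functionals $T_g \colon u \mapsto \int gu$ with $g \in L^d(Q)$, and
  are then shown to be fluxes. Our results hold for that definition as
  well, because $\alpha(u) = -\int v \cdot dDu$ satisfies
  $\|\alpha - T_{\rmdiv v_n}\| \leq \|v - v_n\|_\infty$.}
\end{Empty}

\begin{Empty}[Chargeability]
  Let $f \colon Q \to \R$ be continuous. Its \emph{increment} over a
  rectangle $R = \prod_i [a_i,b_i] \subset Q$, with $a_i < b_i$, is the
  alternating sum over the vertices
  \[
  \Delta_f(R) = \sum_{c \in \prod_i \{a_i,b_i\}}
  (-1)^{\#\{i \,:\, c_i = a_i\}} f(c).
  \]
  Increments add up when a rectangle is subdivided. Hence $\Delta_f$
  extends additively to \emph{figures}, that is, finite (possibly empty)
  unions of rectangles. We call $f$ \emph{chargeable} if $\Delta_f$
  agrees on figures with a charge. If the charge can be taken strong,
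  $f$ is \emph{strongly chargeable}, and if it is $\gamma$-H\"older as
  well, $f$ is \emph{$\gamma$-H\"older strongly chargeable}. When $f$
  vanishes on the faces $\{x_i = 0\}$, the equality $\Delta_f = \Phi_v$
  gives
  \[
  f(x) = \Phi_v([0,x_1] \times \cdots \times [0,x_d]), \qquad x \in Q.
  \]
\end{Empty}

\section{Criteria for chargeability}

\begin{Empty}[Moving mass from a cube to one of its children]
  \label{e:w}
  Fix a smooth function $\varphi \colon \R \to [0,2]$ of integral $1$,
  supported in $(0,1)$. For an interval $I = [a,a+\ell]$ and a cube
  $K = I_1 \times \cdots \times I_d$, put
  \[
  \varphi_I(t) = \frac1\ell \, \varphi\Big(\frac{t-a}{\ell}\Big), \qquad
  \varphi_K(x) = \varphi_{I_1}(x_1) \cdots \varphi_{I_d}(x_d).
  \]
  Thus $\varphi_K$ is a smooth probability density supported in the
  interior of $K$.

  Let $n \geq 1$, and let $K = \prod_i I_i \in \calK_n$ have parent
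  $\hat K = \prod_i J_i$. We define $w_K$ to be the smooth vector field
  whose $i$-th component at $x$ is
  \[
  \Big( \prod_{j<i} \varphi_{I_j}(x_j) \Big)
  \Big( \int_{-\infty}^{x_i} (\varphi_{I_i} - \varphi_{J_i}) \Big)
  \Big( \prod_{j>i} \varphi_{J_j}(x_j) \Big).
  \]
  It has three properties:
  \begin{enumerate}
  \item[(a)] $\rmdiv w_K = \varphi_K - \varphi_{\hat K}$;
  \item[(b)] $w_K$ vanishes outside the interior of $\hat K$;
  \item[(c)] $\|w_K\|_\infty \leq C_d \, 2^{n(d-1)}$, where
    $C_d = 2^{d-1}\sqrt d$.
  \end{enumerate}
  Indeed, the $i$-th term of the divergence is $P_i - P_{i-1}$, where
  $P_i = \prod_{j \leq i} \varphi_{I_j}(x_j) \prod_{j>i}
  \varphi_{J_j}(x_j)$, and the sum telescopes to give (a). The functions
  $\varphi_{I_i}$ and $\varphi_{J_i}$ are both probability densities
  supported in the interior of $J_i$. So the middle factor vanishes when
  $x_i$ is outside that interior, and it always lies in $[-1,1]$. Each of
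  the other $d-1$ factors vanishes when $x_j$ is outside the interior of
  $J_j$, and lies in $[0,2^{n+1}]$. This gives (b) and (c).
\end{Empty}

\begin{Proposition}
  \label{prop:suff}
  A continuous function $f \colon Q \to \R$ is strongly chargeable if
  \begin{equation}
    \label{eq:suff}
    \sum_{n=1}^\infty 2^{n(d-1)} \max_{K \in \calK_n} |\Delta_f(K)| < \infty .
  \end{equation}
\end{Proposition}

\begin{proof}
  Put $\rho_n = \sum_{K \in \calK_n} \Delta_f(K) \varphi_K$. Let $v_0$ be
  the field whose first component is
  $\int_0^{x_1} \rho_0(t,x_2,\dots,x_d)\,dt$ and whose other components
  vanish, so that $\rmdiv v_0 = \rho_0$. Define
  \[
  v_n = v_{n-1} + \sum_{K \in \calK_n} \Delta_f(K) \, w_K, \qquad n \geq 1.
  \]
  The increment over a cube is the sum of the increments over its
  children, so (a) gives $\rmdiv (v_n - v_{n-1}) = \rho_n - \rho_{n-1}$.
  Hence $\rmdiv v_n = \rho_n$ for all $n$. By (b), at most $2^d$ terms of
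  the last sum are nonzero at any given point, so (c) gives
  \[
  \|v_n - v_{n-1}\|_\infty \leq
  2^d C_d \, 2^{n(d-1)} \max_{K \in \calK_n} |\Delta_f(K)| .
  \]
  By \eqref{eq:suff}, the fields $v_n$ converge uniformly on $Q$ to a
  continuous field $v$.

  Let $R \subset Q$ be a rectangle whose vertices have dyadic rational
  coordinates. For all large $n$ it is a union of cubes of $\calK_n$, and
  then
  \[
  \Phi_{v_n}(R) = \int_R \rho_n
  = \sum_{K \in \calK_n,\ K \subset R} \Delta_f(K) = \Delta_f(R).
  \]
  Letting $n \to \infty$ and using \eqref{eq:flux}, we get
  $\Phi_v(R) = \Delta_f(R)$. Both sides depend continuously on the
  vertices of $R$, because $v$ and $f$ are continuous. The equality
  therefore holds for all rectangles and, by additivity, for all figures.
\end{proof}

\begin{Proposition}
  \label{prop:nec}
  If a continuous function $f \colon Q \to \R$ is chargeable, then
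  \[
  \lim_{n \to \infty} \sum_{K \in \calL_n} |\Delta_f(K)| = 0.
  \]
\end{Proposition}

\begin{proof}
  Let $F_n^+$ be the union of the cubes $K \in \calL_n$ with
  $\Delta_f(K) \geq 0$, and let $F_n^-$ be the union of the other cubes of
  $\calL_n$. The sum equals $\Delta_f(F_n^+) - \Delta_f(F_n^-)$. Since
  \[
  |F_n^\pm| \leq 2^{-n} \qquad \text{and} \qquad
  \|F_n^\pm\| \leq \sum_{K \in \calL_n} \|K\| = 2d,
  \]
  both terms tend to $0$, by (B) with $B = \emptyset$.
\end{proof}

\section{Sample paths of the fractional Brownian sheet}

\begin{Empty}
  For $H \in (0,1)^d$, the \emph{fractional Brownian sheet}
  $(W^H_t)_{t \in Q}$ is the centered Gaussian process such that
  \[
  \bbE(W^H_s W^H_t) = \prod_{i=1}^d r_i(s_i,t_i), \qquad
  r_i(a,b) = \frac{a^{2H_i} + b^{2H_i} - |b-a|^{2H_i}}{2}.
  \]
  As usual, we take a version with continuous sample paths. These vanish
  almost surely on the faces $\{t_i = 0\}$. Below, $Z$ is a standard
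  normal variable. Note that $\bbE|Z|^q < \infty$ for every $q > -1$.
\end{Empty}

\begin{Lemma}
  \label{lem:law}
  For every dyadic cube $K$, the variable
  $Z_K = |K|^{-\bar H} \Delta_{W^H}(K)$ is standard normal.
\end{Lemma}

\begin{proof}
  It is centered Gaussian. Write $K = \prod_i [a_i,b_i]$, with side
  $\ell$. As the covariance is a product, the double sum over vertices
  factorizes:
  \[
  \bbE\big(\Delta_{W^H}(K)^2\big)
  = \prod_{i=1}^d \big( r_i(b_i,b_i) - 2r_i(a_i,b_i) + r_i(a_i,a_i) \big)
  = \prod_{i=1}^d \ell^{2H_i} = |K|^{2\bar H}. \qedhere
  \]
\end{proof}

\begin{Theorem}
  \label{thm:pos}
  Suppose that $\bar H > \frac{d-1}{d}$. With probability one, $W^H$ is
  $\gamma$-H\"older strongly chargeable for every $\gamma \in (0,\bar H)$.
\end{Theorem}

\begin{proof}
  Fix $\gamma \in (0,\bar H)$ and let $q = 2/(\bar H - \gamma)$. By
  Lemma~\ref{lem:law},
  \[
  \bbE \sum_{n=0}^\infty \sum_{K \in \calK_n}
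  \left( \frac{|\Delta_{W^H}(K)|}{|K|^\gamma} \right)^{q}
  = \bbE|Z|^q \sum_{n=0}^\infty \sum_{K \in \calK_n} |K|^2
  = \bbE|Z|^q \sum_{n=0}^\infty 2^{-nd} < \infty .
  \]
  Almost surely the series on the left converges, so its terms are
  bounded. In other words, there is a finite random constant $C_\gamma$
  such that
  \[
  |\Delta_{W^H}(K)| \leq C_\gamma |K|^\gamma
  \qquad \text{for all dyadic cubes } K.
  \]
  On a single event of probability one, this holds for all rational
  $\gamma \in (0,\bar H)$, hence for all $\gamma \in (0,\bar H)$ because
  $|K| \leq 1$. Taking $\gamma > (d-1)/d$, we bound the series
  \eqref{eq:suff} by $C_\gamma \sum_n 2^{n(d-1-d\gamma)} < \infty$, and
  Proposition~\ref{prop:suff} applies.
\end{proof}

\begin{Theorem}
  \label{thm:neg}
  Suppose that $\bar H \leq \frac{d-1}{d}$. With probability one, $W^H$
  is not chargeable, and in particular not strongly chargeable.
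\end{Theorem}

\begin{proof}
  The layer $\calL_n$ has $N = 2^{n(d-1)}$ cubes, each of which satisfies
  $|K|^{\bar H} = 2^{-nd\bar H} \geq 1/N$. Therefore
  \[
  S_n := \sum_{K \in \calL_n} |\Delta_{W^H}(K)|
  \geq \frac1N \sum_{K \in \calL_n} |Z_K| .
  \]
  The function $s \mapsto s^{-1/2}$, with value $\infty$ at $0$, is
  decreasing and convex. Together with Lemma~\ref{lem:law}, this gives
  \[
  \bbE\big(S_n^{-1/2}\big)
  \leq \frac1N \sum_{K \in \calL_n} \bbE |Z_K|^{-1/2}
  = \bbE|Z|^{-1/2} .
  \]
  By Fatou's lemma, $\liminf_n S_n^{-1/2}$ has finite expectation, and so
  is almost surely finite. Thus, almost surely, $S_n$ does not tend to
  $0$, and Proposition~\ref{prop:nec} shows that $W^H$ is not chargeable.
\end{proof}

\begin{Empty}[Remark on non-Gaussian processes]
  Let $h \in (0,1)$, and let $X$ be any process on $Q$ with continuous
  sample paths such that, for all dyadic cubes $K$, the variable
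  $|K|^{-h}\Delta_X(K)$ has the law of a fixed variable $Y$. If $Y$ has
  finite moments of all positive orders, Theorem~\ref{thm:pos} holds for
  $X$, with $h$ in place of $\bar H$ and the same proof. For
  Theorem~\ref{thm:neg} it is enough that $\bbP(Y=0)=0$. Indeed, using
  $e^{-ts}$ with $t>0$ in place of $s^{-1/2}$, we obtain
  \[
  \bbP(S_n \to 0) \leq \bbE\Big( \liminf_{n \to \infty} e^{-tS_n} \Big)
  \leq \bbE\big(e^{-t|Y|}\big),
  \]
  and the right-hand side tends to $\bbP(Y=0)$ as $t \to \infty$.
\end{Empty}

\end{document}
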